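\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tp}{top}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EC}{\mathbb E}
\newcommand{\AAA}{\mathscr A}
\newcommand{\BB}{\mathscr B}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\SP}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\inw}{\mathrm{in}}
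\newcommand{\out}{\mathrm{out}}

\title{Spines of optimal dimension for elliptic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit polyhedral deformation retract of the complement of any elliptic arrangement, allowing complex multiplication and arbitrary translations. For an essential arrangement in complex dimension $d$ it has real dimension $d$, which is the least possible.

The construction also yields a CW model whose cells are counted by local no-broken-circuit bases. It has at most $3^{d-1}(|\chi|+2)$ cells, where $\chi$ is the Euler characteristic of the complement, and this bound is sharp for all values of $d$ and $|\chi|$. The proofs use no complex structure and apply to $c$-arrangements of subtori of a compact torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A cellular model turns questions about the complement of an arrangement into questions about finite data. The prototype is Salvetti's complex \cite{Sal}, a deformation retract of the complement of a complexified real hyperplane arrangement in $\C^d$. It is explicit, and its dimension is at most $d$. Analogues for toric arrangements were given in \cite{MS,dD12}. For arbitrary complex hyperplane arrangements there are the models of Bj\"orner and Ziegler \cite{BZ}, whose dimension can be larger. In each of these settings, discrete Morse theory has been used to remove superfluous cells \cite{SS,dD15,Adi}.

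Elliptic arrangements, introduced by Levin and Varchenko \cite{LV}, consist of fibres of homomorphisms $\EC^d\to\EC$, where $\EC=\C/\langle1,\omega\rangle$ is an elliptic curve. Bibby \cite{Bib} and Dupont \cite{Dup} gave algebraic models for the rational cohomology of their complements. More recently, Moci, Pagaria, Pismataro and Vargas \cite{MPPV} studied the combinatorics and the Euler characteristic in the presence of complex multiplication, and Gorinov and Zakharov \cite{GZ} gave chain complexes for the integral homology. Denham, Suciu and Yuzvinsky \cite[\S6]{DSY} showed that the complement of an essential elliptic arrangement is Stein. It therefore has the homotopy type of some $d$-dimensional CW complex, but this argument does not exhibit one.

The closest work to ours is that of Delucchi and Pagaria \cite{DP}. They construct a finite polyhedral model under two hypotheses: the homomorphisms have integer coefficients, and the translations have the form $b+\omega b$ with $b\in\R/\Z$. Their complex can have dimension $2d$ (see Remark~\ref{rem:DP}). They pose the general case as an open problem, and suggest approaching it through a quotient of a Bj\"orner--Ziegler complex.

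\subsection{Subject and results of this paper}
We remove both hypotheses, and at the same time reach the optimal dimension. By an elliptic arrangement we mean any finite family of translates of complex subtori of codimension one in a compact complex torus. Let $M$ be the complement of an essential one in complex dimension $d$, and put $e=|\chi(M)|$.

\begin{itemize}
\item We construct a finite regular polyhedral CW complex of dimension $d$ which is a strong deformation retract of $M$. No CW complex of smaller dimension has the homotopy type of $M$ (Theorem~\ref{thm:main}). For a non-essential arrangement of rank $r$ the same holds with $2d-r$ in place of $d$.
\item We obtain a CW model of $M$ with an explicit formula for the number of $k$-cells. This number is at most the coefficient of $t^k$ in
\[
(1+2t)^{d-1}\bigl(1+(e+1)t\bigr).
\]
For all $d,e\geq1$ there is an arrangement having these coefficients as Betti numbers, so the bound is optimal in every degree (Theorem~\ref{thm:size}).
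\item We deduce a presentation of $\pi_1(M)$. For a unimodular arrangement of $n$ hypersurfaces it has $n+d$ generators (Theorem~\ref{thm:pi1}).
\end{itemize}

The first two results are proved for $c$-arrangements of real subtori (Definition~\ref{df:c}), of which elliptic arrangements are instances with $c=2$. The optimal dimension is then $(c-1)d$. In this generality there need be no complex structure, so the Stein argument is not available.

The idea is to remove, around the members of the arrangement, box-shaped tubes of widely separated widths. The sides of the tubes form a simple real toric arrangement, on which we define a matching by a local rule. The separation of scales forces all critical cells to lie at points where $d$ tubes meet at their corners.

Several ingredients are classical. The widths are a lexicographic perturbation, as in linear programming \cite{DOW}. Tori with separated radii are attached to no-broken-circuit bases in the theory of iterated residues \cite{Sze}, and local no-broken-circuit sets index the critical cells in \cite{dD15}. We sort cells by their top vertex, as Bestvina and Brady do \cite{BB}, and pair them by element matchings \cite{Jon}.

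We do not determine the least number of cells for an individual arrangement. Our model is within a factor $3^{d-1}$ of it, but can have more cells than the Betti numbers require (Example~\ref{ex:A}).

\subsection{Structure of the paper}
Section~\ref{sec:arr} fixes the setting and defines the polynomial that counts our cells. In Section~\ref{sec:model} we retract the complement onto a polyhedral complex of full dimension, and in Section~\ref{sec:spine} we collapse that complex. Section~\ref{sec:size} bounds the number of cells, Section~\ref{sec:pi1} treats the fundamental group, and Section~\ref{sec:ex} contains examples. The facts we need about acyclic matchings are collected in Appendix~\ref{app}.

\section{Arrangements}\label{sec:arr}

Let $T=V/\Lambda$ be a compact real torus and let $c\ge2$ be an integer. An \emph{affine character} is a map $T\to\R/\Z$ which is the sum of a continuous homomorphism and a constant. Fix affine characters $x_1,\dots,x_{cn}$, with linear parts $\xi_1,\dots,\xi_{cn}\in V^*$. Split their indices into consecutive \emph{blocks} $B_j=\{c(j-1)+1,\dots,cj\}$, where $j\in[n]=\{1,\dots,n\}$. For $J\subseteq[n]$ put
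\[
B_J=\bigcup_{j\in J}B_j,\qquad
U_J=\operatorname{span}\{\xi_\alpha\mid\alpha\in B_J\},\qquad
J_{>k}=\{j\in J\mid j>k\}.
\]
We write $U_j$ for $U_{\{j\}}$ and define
\[
H_j=\{z\in T\mid x_\alpha(z)=0\text{ for all }\alpha\in B_j\},\qquad
M=T\setminus\bigcup_{j}H_j .
\]
The members $H_j$ need not be connected.

\begin{definition}\label{df:c}
The family $\AAA=(H_1,\dots,H_n)$ is a \emph{$c$-arrangement} if $\dim U_j=c$ for all $j$ and $c$ divides $\dim U_J$ for all $J$. It is \emph{essential} if $U_{[n]}=V^*$.
\end{definition}

This is the toral version of a notion of Goresky and MacPherson \cite{GM}. Since $\dim U_{J\cup\{j\}}-\dim U_J$ is $0$ or $c$, we have
\begin{equation}\label{eq:dich}
U_j\cap U_J\neq0\quad\Longrightarrow\quad U_j\subseteq U_J .
\end{equation}
The function $J\mapsto\dim U_J/c$ is the rank function of a matroid on $[n]$. \emph{Bases} and \emph{independent sets} in $[n]$ refer to this matroid.

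\begin{example}
A translate of a complex subtorus of codimension one is a fibre of a homomorphism onto an elliptic curve. Identifying that curve with $(\R/\Z)^2$ gives two affine characters. Each $U_J$ is the annihilator of a complex subspace, so it has even dimension. Thus every elliptic arrangement is a $2$-arrangement. The same holds for arbitrary fibres of nonzero homomorphisms $\EC^d\to\EC$, connected or not, and we call such families elliptic as well.

Other examples are the arrangements defined by integer matrices in powers of $(S^1)^c$, which form the compact case of \cite{LTY}. So are the fibres of nonzero homomorphisms $A^d\to A$ for a simple abelian variety $A$, with $c=2\dim_\C A$.
\end{example}

\begin{remark}\label{rem:noness}
Let $K$ be the subtorus of $T$ tangent to the annihilator of $U_{[n]}$. Then $T\cong K\times T/K$ as real tori, and $M\cong K\times\overline M$, where $\overline M$ is the complement of an essential $c$-arrangement in $T/K$. From now on $\AAA$ is essential of rank $d\ge1$, and $D=cd=\dim T$.
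\end{remark}

A \emph{layer} is a connected component of an intersection of members, $T$ included. For a layer $L$ put $\supp L=\{j\mid L\subseteq H_j\}$ and $\rk L=\codim L/c$. An \emph{nbc basis at $L$} is an independent set $I\subseteq\supp L$ of size $\rk L$ such that
\[
U_k\not\subseteq U_{I_{>k}}\qquad\text{for all }k\in\supp L\setminus I .
\]
These are the no-broken-circuit bases of the matroid restricted to $\supp L$. Their number is $|\mu(L)|$, where $\mu(L)=\mu(T,L)$ is the M\"obius function of the poset of layers \cite[\S7.4]{Bjo}. We set
\[
\BB=\{(p,I)\mid p\text{ is a layer of dimension }0,\ I\text{ is an nbc basis at }p\},\qquad e=|\BB| .
\]
We will see that $e=|\chi(M)|$.

Next we choose coordinates. Renumber the members so that $[d]$ is a basis. Then $(x_1,\dots,x_D)\colon T\to(\R/\Z)^D$ is a finite covering. Take a point $o\in H_1\cap\dots\cap H_d$ as the origin, and use $\xi_1,\dots,\xi_D$ as coordinates on $V$. Now $V=\R^D$, the lattice $\Lambda$ has finite index in $\Z^D$, and $x_\kappa$ is the $\kappa$-th coordinate modulo $\Z$ for $\kappa\le D$.

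By the Hermite normal form, $\Lambda$ has a basis whose $\kappa$-th vector is
\begin{equation}\label{eq:hermite}
(0,\dots,0,m_\kappa,*,\dots,*),\qquad\text{with }m_\kappa\ge1\text{ in position }\kappa .
\end{equation}
Hence, for any $\theta\in\R$, every point of $T$ has exactly one lift in the box
\[
\Pi_\theta=\prod_{\kappa=1}^D[-\theta,m_\kappa-\theta).
\]
Fix $\theta>0$ so small that the lifts in $\Pi_0$ of the finitely many layers of dimension $0$ lie in the interior of $\Pi_\theta$. We write $\hat z$ for the lift of $z\in T$ in $\Pi_\theta$.

\begin{definition}\label{df:P}
An element $j$ of a basis $I$ is \emph{internally active} if $U_i\subseteq U_{I\setminus\{j\}}$ for all $i<j$. This forces $j\le d$. For $(p,I)\in\BB$, let $a(p,I)$ be the number of internally active $j\in I$ such that $\hat p_\alpha=0$ for all $\alpha\in B_j$. Put
\[
g(t)=(1+t)^c-t^c,\qquad
P_\AAA(t)=\sum_{(p,I)\in\BB}g(t)^{a(p,I)}\,t^{(c-1)(d-a(p,I))} .
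\]
\end{definition}

The degree of $P_\AAA$ is $\delta:=(c-1)d$. For elliptic arrangements, $g(t)=1+2t$ and $\delta=d$.

\section{A polyhedral model for the complement}\label{sec:model}

For $y\in\R/\Z$ let $\langle y\rangle$ be its representative in $(-\frac12,\frac12]$, and let $|y|=|\langle y\rangle|$. Throughout, $\eps>0$ is sufficiently small: we impose finitely many upper bounds on it, depending only on the data of Section~\ref{sec:arr}. The character $x_\alpha$ is given the width $\eps^\alpha$, the $\alpha$-th power of $\eps$. For $z\in T$ put
\[
S(z)=\{\alpha\mid |x_\alpha(z)|\le\eps^\alpha\},\qquad
\beta(z)=\{\alpha\mid |x_\alpha(z)|=\eps^\alpha\}.
\]
A \emph{circuit} is a minimal set $C\subseteq[cn]$ for which the forms $\xi_\alpha$, $\alpha\in C$, are linearly dependent.

\begin{lemma}\label{lem:scale}
The following hold for all $z\in T$.
\begin{enumerate}
\item[(a)] There is $u\in V$ with $\xi_\alpha(u)=\langle x_\alpha(z)\rangle$ for all $\alpha\in S(z)$.
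\item[(b)] If $C\subseteq S(z)$ is a circuit, then $\min C\notin\beta(z)$.
\end{enumerate}
In particular, the forms $\xi_\alpha$ with $\alpha\in\beta(z)$ are linearly independent.
\end{lemma}

\begin{proof}
For every circuit $C$ fix a relation $\sum_{\alpha\in C}r_\alpha\xi_\alpha=0$ with nonzero integers $r_\alpha$. Then $\sum r_\alpha x_\alpha$ is a constant $b_C\in\R/\Z$. If $C\subseteq S(z)$, the real number $\sum r_\alpha\langle x_\alpha(z)\rangle$ represents $b_C$ and has absolute value at most $\eps\sum|r_\alpha|$. For $\eps$ small, independently of $z$, this forces
\[
\sum_{\alpha\in C}r_\alpha\langle x_\alpha(z)\rangle=0 .
\]
The relations of the circuits in $S(z)$ span all relations among the $\xi_\alpha$, $\alpha\in S(z)$, so (a) follows. For $\gamma=\min C$ the same equation gives $|x_\gamma(z)|\le\eps^{\gamma+1}\sum|r_\alpha|<\eps^\gamma$, which is (b).
\end{proof}

The hypersurfaces $x_\alpha=\pm\eps^\alpha$ lift to a locally finite periodic arrangement of hyperplanes in $V$. Its closed faces are polytopes, because the $\xi_\alpha$ span $V^*$. On a closed face every $\xi_\alpha$ varies by less than $1$, so no two of its points differ by an element of $\Lambda$. The faces therefore embed in $T$, and form a finite regular CW decomposition $\RR$ of $T$ whose closed cells are polytopes.

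\begin{definition}
The \emph{tube} around $H_j$ is
\[
O_j=\{z\in T\mid |x_\alpha(z)|<\eps^\alpha\text{ for all }\alpha\in B_j\}.
\]
It is open and is a union of open cells of $\RR$. Let $\NN$ be the subcomplex $T\setminus\bigcup_jO_j$.
\end{definition}

\begin{proposition}\label{prop:retract}
The complex $\NN$ is a strong deformation retract of $M$.
\end{proposition}

\begin{proof}
We first construct a smooth vector field $X\colon T\to V$ with
\begin{equation}\label{eq:field}
\xi_\alpha(X(z))=\langle x_\alpha(z)\rangle\qquad\text{for all }z\in T\text{ and }\alpha\in S(z).
\end{equation}
Given $z_0$, take $u$ as in Lemma~\ref{lem:scale}(a). For small $w\in V$ we have $S(z_0+w)\subseteq S(z_0)$, so $X(z_0+w)=u+w$ solves \eqref{eq:field} near $z_0$. The condition is affine in $X(z)$. Hence a partition of unity glues these local solutions to a global one.

Let $\Phi_t$ be the flow of $X$, and put $\rho_\alpha=\min\{1,|x_\alpha|/\eps^\alpha\}$. Along a trajectory, $\langle x_\alpha\rangle$ satisfies $\dot y=y$ as long as $|x_\alpha|\le\eps^\alpha$. In particular, a trajectory on which $\rho_\alpha=1$ at some time has $\rho_\alpha=1$ at all later times. Thus
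\[
\rho_\alpha(\Phi_t z)=\min\{1,\exp(t)\rho_\alpha(z)\}\qquad\text{for }t\ge0 .
\]
The same identity then holds for the continuous function $\rho=\min_j\max_{\alpha\in B_j}\rho_\alpha$. Since $M=\{\rho>0\}$ and $\NN=\{\rho=1\}$, the homotopy $(z,s)\mapsto\Phi_{-s\log\rho(z)}(z)$, $0\le s\le1$, is the required deformation.
\end{proof}

We now describe $\NN$ near one of its vertices $v$. By Lemma~\ref{lem:scale}, the forms $\xi_\alpha$ with $\alpha\in\beta(v)$ are a basis of $V^*$. Let $(w_\alpha)$ be the dual basis of $V$, and write $x_\alpha(v)=s_\alpha\eps^\alpha$ with $s_\alpha=\pm1$. Near $v$, the complex $\RR$ is the decomposition into orthants defined by this basis.

Each $\alpha\in\beta(v)$ thus gives two edges at $v$: the \emph{outward} edge $\alpha^\out$, in direction $s_\alpha w_\alpha$, and the \emph{inward} edge $\alpha^\inw$, in direction $-s_\alpha w_\alpha$. We identify a cell of $\RR$ containing $v$ with the set of its edges at $v$. The sets that occur are those containing at most one edge for each $\alpha$. Inclusion of cells is inclusion of sets, and dimension is cardinality.

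Put $\beta_j=\beta(v)\cap B_j$, and call $j$ \emph{touched} at $v$ if $B_j\subseteq S(v)$. From the definition of the tubes, a cell $\sigma$ containing $v$ belongs to $\NN$ if and only if
\begin{equation}\label{eq:inN}
\{\alpha^\inw\mid\alpha\in\beta_j\}\not\subseteq\sigma\qquad\text{for every touched }j .
\end{equation}

\begin{remark}
This section uses neither \eqref{eq:dich} nor the fact that the blocks have equal size. So it gives a regular polyhedral model for the complement of any finite family of translated subtori, after splitting off a factor as in Remark~\ref{rem:noness}.
\end{remark}

\section{A spine of optimal dimension}\label{sec:spine}

\subsection{Heights}
For $\kappa\le D$ let $\eta_\kappa\colon\R/m_\kappa\Z\to[0,1]$ be the function with $\eta_\kappa(-\eps^\kappa)=0$ and $\eta_\kappa(\eps^\kappa)=1$ which is affine on the two arcs joining these points. The arc through $0$ is the \emph{short} arc and the other is the \emph{long} arc. The \emph{height} of $z\in T$ is
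\[
h(z)=(h_1(z),\dots,h_D(z)),\qquad h_\kappa(z)=\eta_\kappa(\hat z_\kappa).
\]
Heights are compared lexicographically.

The map $h$ need not be continuous, but the following property will suffice. If $u\in V$ has $u_1=\dots=u_{\kappa-1}=0$, then
\begin{equation}\label{eq:height}
h_\gamma(z+u)=h_\gamma(z)\ \text{ for }\gamma<\kappa,\qquad
h_\kappa(z+u)=\eta_\kappa(\hat z_\kappa+u_\kappa).
\end{equation}
Indeed, $\hat z+u$ can be brought into $\Pi_\theta$ using only the vectors \eqref{eq:hermite} of index at least $\kappa$.

\begin{lemma}\label{lem:top}
Every closed cell $F$ of $\RR$ has a unique highest point $\tp(F)$, and this point is a vertex. A vertex $v$ of $F$ equals $\tp(F)$ if and only if it is the highest point of every edge of $F$ at $v$.
\end{lemma}

\begin{proof}
Lift $F$ to a polytope $F_0\subseteq V$. Suppose that $F_{\kappa-1}$ is a face of $F_0$ on which the first $\kappa-1$ coordinates are constant. On this face the argument of $\eta_\kappa$ in \eqref{eq:height} stays in a closed interval between two consecutive points of $\Z\pm\eps^\kappa$. There $\eta_\kappa$ is affine with nonzero slope. So $h_\kappa$ is affine on $F_{\kappa-1}$, and attains its maximum on a face $F_\kappa$ on which the $\kappa$-th coordinate is also constant. The face $F_D$ is a vertex, and it is the unique highest point.

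If $v$ is another vertex, take the first $\kappa$ with $v\notin F_\kappa$. Then $h_\kappa$ increases along some edge of $F_{\kappa-1}$ at $v$, while $h_1,\dots,h_{\kappa-1}$ are constant on that edge.
\end{proof}

An edge \emph{descends} from $v$ if $v$ is its highest point. Let $v$ be a vertex of $\NN$ and $\alpha\in\beta(v)$. Let $\kappa=\kappa(\alpha)$ be the position of the first nonzero coordinate of $w_\alpha$. By \eqref{eq:height}, the behaviour of $\eta_\kappa$ near $\hat v_\kappa$ decides which of $\alpha^\inw,\alpha^\out$ descend. We call $\alpha$
\begin{itemize}
\item a \emph{peak} if $\hat v_\kappa\equiv\eps^\kappa$ modulo $m_\kappa$, in which case both edges descend;
\item a \emph{valley} if $\hat v_\kappa\equiv-\eps^\kappa$ modulo $m_\kappa$, in which case neither descends;
\item a \emph{slope} otherwise, in which case exactly one descends.
\end{itemize}
A slope is called \emph{inward} or \emph{outward} according to its descending edge.

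If $\alpha$ is a peak or a valley, then $\kappa\in\beta(v)$. Since $\xi_\kappa(w_\alpha)\ne0$, this gives $\kappa=\alpha$. Consequently,
\begin{equation}\label{eq:slope}
\text{if }\xi_\gamma(w_\alpha)\neq0\text{ for some }\gamma<\alpha,\text{ then }\alpha\text{ is a slope.}
\end{equation}

\subsection{The matching}
Let $\Delta(v)$ be the set of cells of $\NN$ with highest point $v$. By Lemma~\ref{lem:top}, it consists of the sets of descending edges at $v$ that contain at most one edge for each $\alpha$ and satisfy \eqref{eq:inN}.

\begin{definition}\label{df:pivot}
Make a list of edges at $v$ as follows. First list all descending outward edges, in increasing order of their index. Then, for $j=1,\dots,n$ in turn, append $\alpha^\inw$, where $\alpha$ is the least inward slope in $\beta_j$, if there is one.

A listed edge $f$ is \emph{available} for $\sigma\in\Delta(v)$ if the symmetric difference $\sigma\mathbin\triangle\{f\}$ belongs to $\Delta(v)$. The first available edge, if any, is the \emph{pivot} of $\sigma$. If $\sigma$ has pivot $f$, we match $\sigma$ with $\sigma\mathbin\triangle\{f\}$.
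\end{definition}

\begin{lemma}\label{lem:acyclic}
This rule defines an acyclic matching on $\NN$.
\end{lemma}

\begin{proof}
By \eqref{eq:inN}, a listed edge $\alpha^\out$ is available for $\sigma$ exactly when $\alpha^\inw\notin\sigma$. The edges $\alpha^\out$ and $\alpha^\inw$ are never both listed. So adding or removing a listed edge does not change which outward edges are available. The availability of a listed inward edge depends only on the part of $\sigma$ in its own block, and each block has at most one listed inward edge. Hence, if $f$ is the pivot of $\sigma$, it is also the pivot of $\sigma\mathbin\triangle\{f\}$. We therefore have a matching.

Suppose that $\sigma_0\subset\tau_0\supset\sigma_1\subset\tau_1\supset\dots\supset\sigma_r=\sigma_0$ is a closed gradient path. The height of the highest point never increases along the path, so it is constant. By the uniqueness in Lemma~\ref{lem:top}, all cells of the path lie in a single $\Delta(v)$.

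Among the pivots of these cells, let $f$ come first in the list. The edge $f$ is added at some step, so it is removed at another: $\sigma_{i+1}=\tau_i\setminus\{f\}$ for some $i$. Then $f$ is available for $\tau_i$, and by the choice of $f$ it is the pivot of $\tau_i$. This gives $\sigma_{i+1}=\sigma_i$, a contradiction.
\end{proof}

\subsection{The critical cells}

\begin{lemma}\label{lem:local}
The set $\Delta(v)$ contains a critical cell if and only if every $j$ with $\beta_j\neq\emptyset$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The set $\beta_j$ contains no slope. It contains a valley, or $j$ is not touched.
\item[(b)] The set $\beta_j$ contains a slope, all its slopes are inward, it contains no valley, and $j$ is touched.
\end{enumerate}
The critical cell is then unique. Its dimension is the sum of the numbers of peaks in the $\beta_j$ of type \textup{(a)} and of the numbers $|\beta_j|-1$ for the $\beta_j$ of type \textup{(b)}.
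\end{lemma}

\begin{proof}
A cell $\sigma\in\Delta(v)$ is critical when no listed edge is available. No outward edge is available if and only if there is no outward slope and $\sigma$ contains the inward edge of every peak. Assume this, and consider one block.

If $\beta_j$ has no slope, the part of $\sigma$ in this block consists of the inward edges of the peaks. This satisfies \eqref{eq:inN} exactly in case (a).

If $\beta_j$ has a slope, let $f$ be its listed inward edge. Removing $f$ from a cell of $\Delta(v)$ always gives a cell of $\Delta(v)$. So $f$ is unavailable exactly when $f\notin\sigma$ and $\sigma\cup\{f\}$ violates \eqref{eq:inN}. This means that $j$ is touched and that the part of $\sigma$ in this block is $\{\alpha^\inw\mid\alpha\in\beta_j\}\setminus\{f\}$. All these edges descend exactly when $\beta_j$ has no valley, which is case (b).
\end{proof}

Call a vertex $v$ of $\RR$ a \emph{corner} if $\beta(v)$ is a union of blocks. The next lemma is the main step. It combines the separation of scales with \eqref{eq:dich}.

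\begin{lemma}\label{lem:block}
If $\Delta(v)$ contains a critical cell, then $v$ is a corner.
\end{lemma}

\begin{proof}
Suppose not, and let $j$ be least with $\emptyset\ne\beta_j\ne B_j$. Put
\[
J=\{i<j\mid B_i\subseteq\beta(v)\}\ \cup\ \{i>j\mid i\text{ is touched}\}.
\]
Choose $\gamma\in B_j\setminus\beta_j$ and expand
\[
\xi_\gamma=\sum_{\alpha\in\beta(v)}\xi_\gamma(w_\alpha)\,\xi_\alpha .
\]
Consider a nonzero term with $\alpha\in B_i$ and $i\ne j$. If $i<j$, then $i\in J$ by the minimality of $j$. If $i>j$, then $\alpha$ is a slope by \eqref{eq:slope}. So $i$ is touched by Lemma~\ref{lem:local}, and again $i\in J$.

It follows that $\xi_\gamma-\sum_{\alpha\in\beta_j}\xi_\gamma(w_\alpha)\xi_\alpha$ lies in $U_j\cap U_J$. It is nonzero, because the forms in one block are independent. By \eqref{eq:dich}, $U_j\subseteq U_J$.

Now take $\alpha\in\beta_j$. There is a circuit $C$ with $\alpha\in C\subseteq\{\alpha\}\cup B_J$, and by the definition of $J$ we have $C\subseteq S(v)$. The least element of $C$ is either $\alpha$ or lies in a block $B_i\subseteq\beta(v)$ with $i<j$. In both cases it lies in $\beta(v)$, contrary to Lemma~\ref{lem:scale}(b).
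\end{proof}

If $v$ is a corner, then $\beta(v)=B_I$ for a basis $I$. The dual basis $(w_\alpha)_{\alpha\in B_I}$ depends only on $I$, and
\begin{equation}\label{eq:corner}
v=p+u,\qquad u=\sum_{\alpha\in B_I}s_\alpha\eps^\alpha w_\alpha ,
\end{equation}
for a unique point $p\in\bigcap_{j\in I}H_j$. Conversely, a basis $I$, such a point $p$ and signs $s\in\{\pm1\}^{B_I}$ determine a corner with $\beta(v)=B_I$.

For $\gamma\notin B_I$, the number $\xi_\gamma(u)$ is a polynomial in $\eps$ with no term of degree $\gamma$. Looking at its lowest term, we find that
\begin{equation}\label{eq:test}
\begin{cases}
|\xi_\gamma(u)|<\eps^\gamma&\text{if }\xi_\gamma(w_\alpha)=0\text{ for all }\alpha\in B_I\text{ with }\alpha<\gamma,\\
|\xi_\gamma(u)|>\eps^\gamma&\text{otherwise.}
\end{cases}
\end{equation}
Which case occurs does not depend on $s$.

\begin{lemma}\label{lem:nbc}
The corner \eqref{eq:corner} belongs to $\NN$ if and only if $(p,I)\in\BB$.
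\end{lemma}

\begin{proof}
For $k\in I$ we have $v\notin O_k$. Let $k\notin I$. As $\eps$ is small, $v\in O_k$ holds exactly when $x_\gamma(p)=0$ and $|\xi_\gamma(u)|<\eps^\gamma$ for all $\gamma\in B_k$. By \eqref{eq:test}, this says that $k\in\supp p$ and $U_k\subseteq U_{I_{>k}}$.
\end{proof}

\begin{proposition}\label{prop:count}
The number of critical $k$-cells is the coefficient of $t^k$ in $P_\AAA(t)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:block} and~\ref{lem:nbc}, it suffices to fix $(p,I)\in\BB$ and count the critical cells at the corners \eqref{eq:corner} as $s$ varies. At these corners every $j\in I$ is touched. Since $\hat p$ is interior to $\Pi_\theta$, we have $\hat v=\hat p+u$.

Call $\alpha\in B_I$ \emph{extremal} if $\kappa(\alpha)=\alpha$ and $\hat p_\alpha=0$. In that case $\hat v_\alpha=s_\alpha\eps^\alpha$. So $\alpha$ is a peak if $s_\alpha=1$ and a valley if $s_\alpha=-1$.

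Suppose that $\alpha$ is not extremal, and let $\kappa=\kappa(\alpha)$. If $\hat p_\kappa\ne0$, then $0<\hat p_\kappa<m_\kappa$, and $\hat v_\kappa$ is interior to the long arc for all $s$. If $\hat p_\kappa=0$, then $\kappa\neq\alpha$, and hence $\kappa\notin B_I$ because $\xi_\kappa(w_\alpha)\neq0$. By \eqref{eq:test}, $\hat v_\kappa=\xi_\kappa(u)$ is then interior to the same arc for all $s$. In both cases $\alpha$ is a slope, and its descending direction, $w_\alpha$ or $-w_\alpha$, does not depend on $s$. So exactly one value of $s_\alpha$ makes it an inward slope.

The conditions of Lemma~\ref{lem:local} can therefore be imposed on each block separately. Let $j\in I$.
\begin{itemize}
\item If all elements of $B_j$ are extremal, condition (a) allows every choice of signs on $B_j$ except $(1,\dots,1)$. The contribution to the dimension is the number of positive signs. This gives the factor $g(t)$.
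\item Otherwise, condition (b) determines all signs on $B_j$: the slopes must be inward and the extremal elements must be peaks. This gives the factor $t^{c-1}$.
\end{itemize}

Finally, the vectors $w_\alpha$ with $\alpha\in B_j$ span the annihilator of $U_{I\setminus\{j\}}$. So $\kappa(\alpha)=\alpha$ holds for all $\alpha\in B_j$ exactly when $U_i\subseteq U_{I\setminus\{j\}}$ for all $i<j$, that is, when $j$ is internally active. The first alternative thus occurs for exactly $a(p,I)$ blocks.
\end{proof}

\subsection{The spine}

\begin{definition}
Recall that $\delta=(c-1)d$. Let $\SP$ be obtained from the $\delta$-skeleton of $\NN$ by deleting every $\delta$-cell that has a pivot and does not contain it.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\AAA$ be an essential $c$-arrangement of rank $d$, with complement $M$.
\begin{enumerate}
\item[(i)] The finite regular polyhedral CW complex $\SP$ is a strong deformation retract of $M$, and it has dimension $(c-1)d$.
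\item[(ii)] No CW complex of dimension less than $(c-1)d$ is homotopy equivalent to $M$.
\item[(iii)] The space $M$ is homotopy equivalent to a CW complex whose number of $k$-cells is the coefficient of $t^k$ in $P_\AAA(t)$, for all $k$.
\end{enumerate}
In particular, every essential elliptic arrangement in complex dimension $d$ has a spine $\SP$ of dimension $d$, and this dimension is optimal.
\end{theorem}

\begin{proof}
Part (iii) follows from Proposition~\ref{prop:retract}, Lemma~\ref{lem:acyclic}, Proposition~\ref{prop:count} and Theorem~\ref{thm:forman}(i).

Since $P_\AAA$ has degree $\delta$, every cell of dimension greater than $\delta$ is matched. The $\delta$-cells missing from $\SP$ are those matched with $(\delta+1)$-cells. Keep only the pairs whose larger cell has dimension greater than $\delta$. This is an acyclic matching whose critical cells form the subcomplex $\SP$. By Theorem~\ref{thm:forman}(ii), $\NN$ collapses onto $\SP$. Together with Proposition~\ref{prop:retract} and part (ii), this proves (i).

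To prove (ii), let $\widetilde M\subseteq V=\R^D$ be the preimage of $M$, and put
\[
Y=\Bigl\{z\in\R^D\ \Bigm|\ \max_{\alpha\in B_j}|z_\alpha|/\eps^\alpha=1\text{ for all }j\le d\Bigr\}\cong(S^{c-1})^d .
\]
We claim that $Y\subseteq\widetilde M$. Let $z\in Y$, and denote its image in $T$ by the same letter. Clearly $z\notin H_k$ for $k\le d$. Suppose that $z\in H_k$ with $k>d$.

Let $i$ be least such that $U_k$ has nonzero projection to the summand $U_i$ of $V^*=U_1\oplus\dots\oplus U_d$. With $J=\{i+1,\dots,d\}\cup\{k\}$ we have $U_i\cap U_J\ne0$, and so $U_i\subseteq U_J$ by \eqref{eq:dich}. Choose $\alpha\in B_i\cap\beta(z)$. There is a circuit $C$ with $\alpha\in C\subseteq\{\alpha\}\cup B_J$. Then $C\subseteq S(z)$ and $\min C=\alpha$, contrary to Lemma~\ref{lem:scale}(b). This proves the claim.

The composite inclusion $Y\subseteq\widetilde M\subseteq(\R^c\setminus\{0\})^d$ is a homotopy equivalence. Hence $H_\delta(\widetilde M;\Z)\ne0$. A CW complex homotopy equivalent to $M$ has a covering homotopy equivalent to $\widetilde M$, so its dimension is at least $\delta$.
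\end{proof}

\begin{remark}
In the non-essential case of Remark~\ref{rem:noness}, the product $K\times\SP$ is a spine of $M$. Its dimension is again optimal, by the K\"unneth formula for the covering $K\times\widetilde{\overline M}$. For an elliptic arrangement of rank $r$ in complex dimension $d$, this dimension is $2(d-r)+r=2d-r$.
\end{remark}

\begin{remark}\label{rem:DP}
The cells of the model in \cite{DP} are the pairs $(F,G)$ of faces of a real toric arrangement that lie on no common hypersurface. Such a cell has dimension $\codim F+\codim G$. For the $2d$ hypersurfaces $z_k=0$ and $z_k=(1+\omega)/2$ in $\EC^d$, the vertices $(0,\dots,0)$ and $(\frac12,\dots,\frac12)$ give a cell of dimension $2d$.
\end{remark}

\section{The number of cells}\label{sec:size}

We write $P\preceq Q$ if every coefficient of $P$ is at most the corresponding coefficient of $Q$.

\begin{theorem}\label{thm:size}
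For an essential $c$-arrangement of rank $d$ we have $\chi(M)=(-1)^{\delta}e$, $P_\AAA(0)=1$, and
\begin{equation}\label{eq:bound}
P_\AAA(t)\ \preceq\ g(t)^{d-1}\bigl(g(t)+(e-1)t^{c-1}\bigr).
\end{equation}
For all $c\geq 2$ and $d,e\ge1$, the right-hand side is the Poincar\'e polynomial of the complement of some essential $c$-arrangement with these values of $d$ and $e$. When $c=2$, that arrangement can be taken in $\EC^d$, for any elliptic curve $\EC$.
\end{theorem}

\begin{proof}
Since $g(-1)=(-1)^{c-1}$, we have $\chi(M)=P_\AAA(-1)=(-1)^\delta e$.

The pair $(o,[d])$ belongs to $\BB$ and has $a=d$. It is the only such pair, because $a(p,I)=d$ forces $I=[d]$ and $\hat p=0$. As $t^{c-1}\preceq g(t)$, each of the other $e-1$ pairs contributes at most $g(t)^{d-1}t^{c-1}$. This proves \eqref{eq:bound} and $P_\AAA(0)=1$.

For sharpness let $G=(\R/\Z)^c$, or $G=\EC$ if $c=2$, and choose distinct points $y_1,\dots,y_e\in G$. In $G^d$ take the members $z_k=0$ for $k<d$ and $z_d=y_i$ for $i\le e$. The complement is
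\[
(G\setminus\{0\})^{d-1}\times(G\setminus\{y_1,\dots,y_e\}).
\]
Its factors have Poincar\'e polynomials $g(t)$ and $g(t)+(e-1)t^{c-1}$, respectively.
\end{proof}

The value of $\chi(M)$ was known in the elliptic case \cite{Bib,MPPV}.

\begin{corollary}
Let $M$ be the complement of an essential elliptic arrangement in complex dimension $d$, and let $e=|\chi(M)|$. Then $M$ has a CW model with one vertex and at most
\[
2^k\binom dk+(e-1)\,2^{k-1}\binom{d-1}{k-1}
\]
cells of dimension $k\ge1$. This number also bounds $\dim H^k(M;\mathcal L)/\rk\mathcal L$ for every nonzero local system $\mathcal L$ of finite-dimensional vector spaces over a field. The model has at most $3^{d-1}(e+2)$ cells in all, whereas every CW model of $M$ has at least $e+2$.
\end{corollary}

\begin{proof}
The upper bounds follow from \eqref{eq:bound} with $c=2$. For the lower bound, note that $\pi_1(M)$ surjects onto $\Lambda$. So a finite model has both a vertex and an edge. Its numbers of even-dimensional and odd-dimensional cells are therefore positive, and they differ by $e$.
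\end{proof}

Call $\AAA$ \emph{unimodular} if, for every basis $I$, the intersection $\bigcap_{j\in I}H_j$ is a single point. In this case the number of cells depends only on the poset of layers.

\begin{proposition}\label{prop:unimod}
For an essential unimodular elliptic arrangement,
\[
P_\AAA(t)=\sum_{L}|\mu(L)|\,t^{\rk L}(1+t)^{d-\rk L},
\]
where the sum runs over all layers.
\end{proposition}

\begin{proof}
For every basis $I$, the map $(x_\alpha)_{\alpha\in B_I}\colon T\to(\R/\Z)^D$ is a covering of degree one. Hence $L_J=\bigcap_{j\in J}H_j$ is a layer for every independent set $J$. Also $\Lambda=\Z^D$, so $a(p,I)=|A(I)|$, where $A(I)$ is the set of internally active elements of $I$. Writing $1+2t=(1+t)+t$, we obtain
\[
P_\AAA(t)=\sum_{(p,I)\in\BB}\ \sum_{A\subseteq A(I)}t^{d-|A|}(1+t)^{|A|}.
\]
By Crapo's theorem \cite{Cra} (see also \cite[\S7.3]{Bjo}), every independent set is uniquely of the form $J=I\setminus A$ with $I$ a basis and $A\subseteq A(I)$. It remains to show that $I$ is an nbc basis at $p=L_I$ if and only if $J$ is an nbc basis at $L_J$.

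Suppose that $k\in\supp L_J\setminus J$ and $U_k\subseteq U_{J_{>k}}$. Then $k\notin I$, since $I$ is independent. So $k$ also violates the nbc condition for $I$.

Conversely, suppose that $k\in\supp p\setminus I$ and $U_k\subseteq U_{I_{>k}}$. For every $j\in A$ with $j>k$, activity gives $U_k\subseteq U_{I\setminus\{j\}}$. The sum $\sum_{j\in I}U_j$ is direct, so $U_k\subseteq U_{J_{>k}}$. The characters of the block $B_k$ are then constant on $L_J$, and they vanish at $p$. Thus $k\in\supp L_J$, and $k$ violates the nbc condition for $J$.
\end{proof}

\section{The fundamental group}\label{sec:pi1}

The matching of Definition~\ref{df:pivot} has exactly one critical vertex, by Theorem~\ref{thm:size}. Orient the edges of $\NN$ arbitrarily. To each edge $f$ we attach a word $W(f)$ in the critical edges, and we extend $W$ multiplicatively to edge paths:
\begin{enumerate}
\item[(i)] if $f$ is critical, then $W(f)=f$;
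\item[(ii)] if $f$ is matched with a vertex, then $W(f)=1$;
\item[(iii)] if $f$ is matched with a polygon with boundary $f\pi^{-1}$, where $\pi$ is the path along the other sides, then $W(f)=W(\pi)$.
\end{enumerate}
The recursion terminates because the matching is acyclic. Proposition~\ref{prop:retract} and Lemma~\ref{lem:pres} give the presentation below, and Section~\ref{sec:size} gives its size.

\begin{theorem}\label{thm:pi1}
Let $M$ be the complement of an essential elliptic arrangement in complex dimension $d$. Then $\pi_1(M)$ is presented by the critical edges of $\NN$ as generators, with one relation $W(\partial F)=1$ for each critical polygon $F$. The numbers of generators and relations are the coefficients of $t$ and $t^2$ in $P_\AAA(t)$. There are at most $2d+e-1$ generators, and exactly $n+d$ if $\AAA$ is unimodular with $n$ distinct members. \qed
\end{theorem}

\section{Examples}\label{sec:ex}

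\begin{example}[The Coxeter case $A_d$]\label{ex:A}
The hypersurfaces $z_i=0$ and $z_i=z_j$ in $\EC^d$ form a unimodular arrangement. Its poset of layers is the lattice of partitions of $\{0,\dots,d\}$, with characteristic polynomial $\prod_{k=1}^d(q-k)$. By Proposition~\ref{prop:unimod},
\[
P_\AAA(t)=\prod_{k=1}^d\bigl(1+(k+1)t\bigr),
\]
as the Fadell--Neuwirth fibrations would lead one to expect. This gives $(d+2)!/2$ cells in all. The model of \cite{DP} has $(d!)^2$ vertices alone.

For $d=2$ we get $1+5t+6t^2$. The three curves have linearly independent homology classes, so the exact sequence
\[
H_2(\EC^2)\to\Z^3\to H_1(M)\to\Z^4\to0
\]
gives $b_1(M)=4$. Our matching is thus not perfect in general.
\end{example}

\begin{example}[Complex multiplication]
Let $\zeta=\exp(\pi i/3)$ and $\EC=\C/\Z[\zeta]$. Consider the four curves
\[
z_1=0,\qquad z_2=0,\qquad z_1=z_2,\qquad z_1=\zeta z_2
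\]
used by Hirzebruch \cite{Hir}. Since $\zeta$ and $1-\zeta$ are units, any two of them meet only at the origin. No integer matrix defines such an arrangement, because the uniform matroid of rank two on four elements is not regular.

The nbc bases at the origin are $\{1,2\}$, $\{1,3\}$ and $\{1,4\}$, with $a=2,1,1$. So the complement has a two-dimensional spine, and a CW model with $P_\AAA(t)=1+6t+8t^2$.
\end{example}

\begin{example}[A non-unimodular arrangement]
For the curves $z_1+z_2=0$ and $z_1-z_2=0$ in $\EC^2$ we have $(m_1,\dots,m_4)=(1,1,2,2)$. The four intersection points have lifts $(0,0,*,*)$ with entries in $\{0,1\}$. Both elements of the only basis are internally active. So $a=2$ at the origin and $a=1$ at the other three points, and $P_\AAA(t)=(1+2t)(1+5t)$.
\end{example}

\appendix
\section{Acyclic matchings}\label{app}

A \emph{matching} on a finite regular CW complex $X$ is a family of disjoint pairs $(\sigma,\tau)$ of cells, with $\sigma$ a facet of $\tau$. Cells in no pair are \emph{critical}. A \emph{closed gradient path} is a sequence
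\[
\sigma_0\subset\tau_0\supset\sigma_1\subset\tau_1\supset\dots\supset\sigma_r=\sigma_0,\qquad r\ge1,
\]
in which each $(\sigma_i,\tau_i)$ is a pair and $\sigma_{i+1}$ is a facet of $\tau_i$ other than $\sigma_i$. The matching is \emph{acyclic} if there is no such path.

\begin{theorem}[Forman {\cite[\S3]{For}}, see also \cite{Cha}]\label{thm:forman}
Let $X$ be a finite regular CW complex with an acyclic matching.
\begin{enumerate}
\item[(i)] $X$ is homotopy equivalent to a CW complex with one $k$-cell for each critical $k$-cell.
\item[(ii)] If the critical cells form a subcomplex, then $X$ collapses onto it. In particular, that subcomplex is a strong deformation retract of $X$.
\end{enumerate}
\end{theorem}

The following is a form of a result of Farley and Sabalka \cite[\S2]{FS}. We include its short proof.

\begin{lemma}\label{lem:pres}
Suppose in addition that the cells of $X$ are polytopes and that there is exactly one critical vertex. Define $W$ as in Section~\ref{sec:pi1}. Then $\pi_1(X)$ is presented by the critical edges, with the relators $W(\partial F)$ for the critical polygons $F$.
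\end{lemma}

\begin{proof}
Start at any vertex and repeatedly follow the edge matched with the current vertex. By acyclicity this leads to the critical vertex. So the edges matched with vertices form a connected spanning subgraph, which is a tree by counting. Hence $\pi_1(X)$ is generated by the other edges, with one relator for each polygon.

If a polygon is matched with a $3$-cell, the other facets of that cell form a disc with the same boundary. Its relator is thus a consequence of theirs. By acyclicity and induction, the relators of all such polygons can be dropped.

If a polygon is matched with an edge, its relator expresses that edge through the other sides. Acyclicity lets us eliminate these edges and relators one after another. The resulting substitution is $W$.
\end{proof}

\end{document}
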